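# RINGS OF QUOTIENTS OF $C(X)$ BY EVALUATION AT POINTS

Claude

*Autonomous unpublished manuscript*

# Preface

Let $X$ be a completely regular space. The representation theorem of [Fine, Gillman & Lambek (1965), 2.6] identifies the maximal ring of quotients of $C(X)$ with the continuous functions on dense open sets, and the classical ring of quotients with those on dense cozero-sets. This note proves both statements from the definitions.

The original proof first builds the maximal ring of quotients out of module homomorphisms on dense ideals, and then converts those homomorphisms into functions. The first stage can be omitted. An element of *any* extension of $C(X)$ has real values at certain points of $X$, and these values subtract and multiply correctly. In a ring of quotients, each element has values on a dense open set. This gives the existence of the maximal ring and its description in one step.

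Chapter 1 contains the definitions. The whole proof is in 2.1–2.3, and it assumes no theorem about maximal rings of quotients. Earlier work, and what is borrowed from it, is discussed in 2.4. The original notes are cited as [FGL].

# 1. Extensions of $C(X)$

**1.1.** FUNCTIONS. Write $C=C(X)$ for the ring of continuous real-valued functions on $X$, and $\operatorname{coz} f=\{x: f(x)\neq 0\}$. Complete regularity enters only through the following consequence:

(1) *every nonvoid open set contains $\operatorname{coz} f$ for some nonzero $f\in C$.*

**1.2.** DENOMINATORS. An *extension* of $C$ is a commutative ring $B\supset C$ with the same unity. Call $d\in C$ a *denominator* of $b\in B$ if $db\in C$. The extension is a *ring of quotients* of $C$ if

(2) *whenever $b,b'\in B$ and $b'\neq0$, some denominator $d$ of $b$ satisfies $db'\neq0$.*

The *maximal* ring of quotients $\mathrm Q(X)$ is the largest one: every ring of quotients embeds in it by a homomorphism fixing $C$ elementwise. Its existence and uniqueness will come out of the proof.

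The *classical* ring of quotients $\mathrm Q_{\rm cl}(X)$ is the extension in which every non-zero-divisor $d$ of $C$ is a unit, and every element has the form $a/d$ for some $a\in C$ and some such $d$.

**1.3.** DIRECT LIMITS. Let $\mathcal V$ be the family of dense open sets in $X$, and $\mathcal U$ the family of dense cozero-sets. Both are closed under finite intersection. Put
$$C[\mathcal V]=\varinjlim_{V\in\mathcal V}C(V),\qquad C[\mathcal U]=\varinjlim_{V\in\mathcal U}C(V).$$
An element of either ring is a continuous function on a member of the family. By denseness, two such functions represent the same element exactly when they agree wherever both are defined. Thus $C\subset C[\mathcal U]\subset C[\mathcal V]$.

# 2. Rings of Quotients of $C(X)$

**2.1.** VALUES. Let $B$ be an extension of $C$, and let $x\in X$. Say that $b\in B$ *has the value $r$ at $x$* if some denominator $d$ of $b$ satisfies
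$$d(x)=1,\qquad (db)(x)=r.$$
There are two rules.

(α) *A function $a\in C$ has the value $a(x)$ at $x$, and no other.*

(β) *If $b$ and $c$ have the values $r$ and $s$ at $x$, then $b-c$ and $bc$ have the values $r-s$ and $rs$ there.*

The first is immediate. For the second, let $d$ and $e$ be the denominators used for $b$ and $c$. Then $de$ serves for both $b-c$ and $bc$, because
$$de(b-c)=e(db)-d(ec),\qquad de(bc)=(db)(ec).$$

LEMMA. *If $B$ is a ring of quotients of $C$, then exactly one homomorphism $B\to C[\mathcal V]$ fixes $C$, and it is one-one.*

PROOF. If $b$ has the values $r$ and $s$ at $x$, then $b-b=0$ has the value $r-s$, so $r=s$ by (α). The values of $b$ therefore define a function $\hat b$ on a subset of $X$.

If $d$ is a denominator of $b$ and $d(x)\neq0$, then $d/d(x)$ is a denominator equal to $1$ at $x$. Hence
$$\hat b(x)=\frac{(db)(x)}{d(x)}\qquad(x\in\operatorname{coz}d).\tag{3}$$
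So the domain of $\hat b$ is the union of these open sets $\operatorname{coz}d$, and $\hat b$ is continuous.

For each nonzero $f\in C$, (2) gives a denominator $d$ of $b$ with $df\neq0$. Thus the domain of $\hat b$ meets $\operatorname{coz}f$, and by (1) it is dense. Rules (α) and (β) now say that $b\mapsto\hat b$ is a homomorphism into $C[\mathcal V]$ fixing $C$.

If $b\neq0$, then (2) gives $d\in C$ with $0\ne db\in C$. Then $d\,\hat b=\widehat{db}=db\neq0$, so $\hat b\neq0$.

Finally, any homomorphism $\theta: B\to C[\mathcal V]$ fixing $C$ satisfies $d\,\theta(b)=db$ for every denominator $d$ of $b$. By (3), $\theta(b)$ agrees with $\hat b$ wherever both are defined. ∎

**2.2** LEMMA. *Let $V\in\mathcal V$, $h\in C(V)$, and $f\in C$, with $\operatorname{coz}f\subset V$. Then $h$ has a denominator $d$ with $\operatorname{coz}d=\operatorname{coz}f$.*

PROOF. Put
$$d=\frac{f}{1+|h|},\qquad a=\frac{fh}{1+|h|}$$
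on $V$, and $d=a=0$ off $V$. Both functions are continuous at each point of the open set $V$. They are continuous at every other point too, since $f$ vanishes there and $|d|,|a|\le|f|$ throughout $X$. Thus $d\in C$, $dh=a\in C$, and $\operatorname{coz}d=\operatorname{coz}f$. ∎

**2.3** THEOREM (Fine–Gillman–Lambek). *Up to isomorphisms fixing $C(X)$,*

(i) $\mathrm Q(X)=\varinjlim C(V)$, *taken over the dense open sets $V$ in $X$;*

(ii) $\mathrm Q_{\rm cl}(X)=\varinjlim C(V)$, *taken over the dense cozero-sets $V$ in $X$.*

PROOF. (i). Let $h,h'\in C[\mathcal V]$, with $h'\neq0$, and represent both on the same $V\in\mathcal V$. By (1), choose a nonzero $f\in C$ with $\operatorname{coz}f\subset\{x\in V:h'(x)\ne0\}$. The denominator $d$ of $h$ given by 2.2 satisfies $dh'\neq0$. Therefore $C[\mathcal V]$ is a ring of quotients of $C$, and by 2.1 every other embeds in it.

If $B$ is another largest ring of quotients, we have embeddings $C[\mathcal V]\to B\to C[\mathcal V]$ fixing $C$. Their composite is the identity, by the uniqueness in 2.1, so they are isomorphisms.

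(ii). By continuity and (1), $d\in C$ is a non-zero-divisor if and only if $\operatorname{coz}d$ is dense. Each such $d$ is a unit of $C[\mathcal U]$, with inverse $1/d\in C(\operatorname{coz}d)$. Any $h\in C[\mathcal U]$ is defined on a dense set $V=\operatorname{coz}f$, and 2.2 gives $h=a/d$ with $a,d\in C$ and $\operatorname{coz}d=V$. These are the two properties that define $\mathrm Q_{\rm cl}(X)$. ∎

**2.4.** RELATION TO EARLIER WORK. The closest proof is the original one, and two formulas come from it. The ratio (3) is the ratio $\varphi(d)/d$ of [FGL, 2.5]. The device in 2.2 appears, with $1+h^2$ in place of $1+|h|$, in the proof of [FGL, 2.6(2)]. The notion of value is the usual one for a rational function on a variety; algebraically, it is localization at the ideal of functions vanishing at $x$.

The simplification comes from applying this notion to the elements of an arbitrary extension. The following parts of the original argument are then no longer needed.

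- The construction going back to [Johnson (1951)] and [Utumi (1956)]: the modules $\operatorname{Hom}(D,C)$, the ring structure on their direct limit, and the proofs that this limit is a ring of quotients and contains all the others [FGL, 1.6–1.9]. Rule (β) alone shows that our embedding is well defined, additive and multiplicative.
- The theory of dense and large ideals, and the resulting criterion for rings of quotients of semi-prime rings [FGL, 1.3–1.5]. We use only definition (2).
- The correspondence between dense ideals and dense open sets [FGL, 2.2]. What remains of it is the two-sentence denseness argument in 2.1.
- One of the two constructions of denominators [FGL, 2.3(3) and 2.6(2)]. Lemma 2.2 serves for both parts of the theorem.

The general construction remains the way to obtain a maximal ring of quotients for an arbitrary ring. The present argument concerns $C(X)$ only.

In [Anguelov (2007)], both rings are represented by interval-valued functions. That treatment needs an arithmetic for such functions, and it also proves rational completeness through homomorphisms on dense ideals. An extension of (i) to semi-simple commutative rings is given in [Banaschewski (1965)]. I describe that paper from memory and have not compared its proof with this one line by line.

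# 3. Comparison of the Two Rings

The two supplements below are from [FGL, 3.2–3.3]. They are included, with the original arguments, for completeness.

**3.1** COROLLARY. *$\mathrm Q(X)=\mathrm Q_{\rm cl}(X)$ for every metric space $X$.*

PROOF. A proper open set is the cozero-set of the distance to its complement, and $X=\operatorname{coz}1$. Hence $\mathcal U=\mathcal V$. ∎

**3.2.** EXAMPLE. Let $X=\Delta\cup\{\infty\}$ be the one-point compactification of an uncountable discrete space $\Delta$. A dense cozero-set contains all the isolated points, so it is $\Delta$ or $X$. If $f\in C$ and $f(\infty)=0$, then each set $\{x:|f(x)|\ge1/n\}$ is finite, so $\operatorname{coz}f$ is countable. Hence $\mathcal U=\{X\}$, and $\mathrm Q_{\rm cl}(X)=C$.

Now split $\Delta$ into two infinite sets. The characteristic function of one of them lies in $C(\Delta)\subset\mathrm Q(X)$ and has no limit at $\infty$. Therefore $\mathrm Q(X)\neq\mathrm Q_{\rm cl}(X)$.
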